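\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\zn}{{\mathbb{Z}^n}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\p}{p(\cdot)}
\newcommand{\q}{q(\cdot)}
\newcommand{\s}{s(\cdot)}
\newcommand{\PP}{\mathcal{P}(\rn)}
\newcommand{\Ploc}{\mathcal{P}^{\log}_{loc}(\rn)}
\newcommand{\Cloc}{C^{\log}_{loc}(\rn)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Franke--Jawerth embeddings\\ for spaces with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves, Kempka and Vyb\'iral established the embeddings
\[
F^{s_0(\cdot)}_{p_0(\cdot),\q}(\rn)\hookrightarrow B^{s_1(\cdot)}_{p_1(\cdot),p_0(\cdot)}(\rn)
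\quad\text{and}\quad
B^{s_0(\cdot)}_{p_0(\cdot),p_1(\cdot)}(\rn)\hookrightarrow F^{s_1(\cdot)}_{p_1(\cdot),\q}(\rn)
\]
for $s_0-n/p_0=s_1-n/p_1$ and $\inf(s_0-s_1)>0$. We prove both from the definitions, by choosing one threshold on each dyadic level and summing geometric series. The proof needs no rearrangements, interpolation, duality, maximal inequalities or decomposition theorems, and it assumes neither the Sobolev embedding nor the constant exponent case. One argument covers the sequence spaces, the function spaces and their 2-microlocal versions.
\end{abstract}

\section{Introduction}

Lebesgue spaces with a variable exponent appear in the work of Orlicz \cite{Or31} and were studied systematically by Kov\'a\v{c}ik and R\'akosn\'ik \cite{KR91}. Triebel--Lizorkin spaces in which all three parameters depend on the point are due to Diening, H\"ast\"o and Roudenko \cite{DHR09}, and the corresponding Besov spaces to Almeida and H\"ast\"o \cite{AH10}. Sobolev embeddings within each of the two scales can be found in \cite{Vyb09} and \cite{AH10}.

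For constant exponents, the passage from one scale to the other is described by the following theorem of Jawerth \cite{Jaw77} and Franke \cite{Fra86}.

\begin{theorem}\label{thm:classical}
Suppose that $0<p_0<p_1\le\infty$, $0<q\le\infty$ and $s_0-n/p_0=s_1-n/p_1$. Then $F^{s_0}_{p_0,q}(\rn)\hookrightarrow B^{s_1}_{p_1,p_0}(\rn)$. For finite $p_1$ one also has $B^{s_0}_{p_0,p_1}(\rn)\hookrightarrow F^{s_1}_{p_1,q}(\rn)$.
\end{theorem}

The first proofs rest on interpolation. Vyb\'iral \cite{Vyb08} replaced it by rearrangements and duality in sequence spaces. His method was adapted to dominating mixed smoothness in \cite{HV09} and, without sequence spaces, to Lorentz metrics by Seeger and Trebels \cite{ST19}.

Gon\c{c}alves, Kempka and Vyb\'iral \cite{GKV} extended Theorem \ref{thm:classical} to variable exponents, and theirs is the only proof of this extension that we know. They pass to sequence spaces, use the Sobolev embedding to make $p_1/p_0$ constant, and separate small coefficients from large ones. For the large ones they use a rearrangement estimate in the Jawerth case. In the Franke case they use the constant exponent theorem, which they reprove by rearranging and estimating three multiple sums.

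The purpose of this note is to prove their result without these steps. Let $G_j$ be the $j$-th weighted dyadic block, raised to the integrability exponent of the $F$-space. A bound in the $F$-space asks for an integrable function $H$ that dominates the sequence $(G_j)$. A bound in the $B$-space asks for numbers $t_j$ with $\sum_j2^{-jn}t_j<\infty$ that dominate the individual $G_j$ in an integral sense. For the Jawerth embedding we construct the thresholds $t_j$ from $H$, and for the Franke embedding we construct $H$ from the thresholds.

Several ingredients are borrowed. The supremum of the blocks is the starting point of \cite{Vyb08} and \cite{GKV}, and our thresholds in the Jawerth case take over the role of the values of its rearrangement at $2^{-jn}$. Raising to the power $\p$, and freezing the exponent of numbers between $1$ and $2^{cj}$, are also features of \cite{GKV}. In the Franke case the thresholds form a one-sided frequency envelope, an idea familiar from Tao \cite{Tao01}. The last pointwise step there is a variant of an inequality of Brezis and Mironescu \cite{BM01}, who credit Oru; Johnsen and Sickel \cite{JS07} used it to prove the Sobolev embedding between $F$-spaces with constant exponents. Our contribution is the choice of $t_j$ and $H$, which makes these elementary tools sufficient.

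Section \ref{sec:notation} fixes the notation and Section \ref{sec:lemmas} contains two lemmas. The embeddings are proved in Section \ref{sec:main} and carried over to 2-microlocal spaces in Section \ref{sec:2ml}. Section \ref{sec:open} lists two questions.

\section{Notation and definitions}\label{sec:notation}

Integrals without a domain are taken over $\rn$, $|E|$ is the Lebesgue measure of $E$, and $j$ runs through $\nat_0=\{0,1,2,\dots\}$. The Fourier transform is normalized by $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$.

Let $\PP$ be the set of measurable $p:\rn\to(0,\infty]$ with $p^-:=\inf p>0$, and write $p^+:=\sup p$. For $p\in\PP$ put
\[
\varrho_{\p}(g)=\int|g(x)|^{p(x)}\,dx,
\]
where $a^\infty=0$ for $0\le a\le1$ and $a^\infty=\infty$ for $a>1$. For $p,q\in\PP$ and a sequence $g=(g_j)$ of measurable functions, put
\begin{align*}
\varrho_{L_{\p}(\ell_{\q})}(g)&=\int\bigl\|(g_j(x))_j\mid\ell_{q(x)}\bigr\|^{p(x)}\,dx&&(p^+<\infty),\\
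\varrho_{\ell_{\q}(L_{\p})}(g)&=\sum_j\inf\bigl\{\mu>0:\varrho_{\p}\bigl(\mu^{-1/\q}g_j\bigr)\le1\bigr\}&&(q^+<\infty).
\end{align*}
Each of these two modulars $\varrho$ defines a quasi-norm $\inf\{\mu>0:\varrho(g/\mu)\le1\}$. For $0<\varepsilon\le1$ the definitions give $\varrho(\varepsilon g)\le\varepsilon^{a}\varrho(g)$, with $a=p^-$ in the first case and $a=q^-$ in the second. Hence a small quasi-norm forces a small modular, and a bounded modular forces a bounded quasi-norm. By homogeneity, \emph{an embedding follows once the modular of the target space is bounded on some ball about $0$ in the source space.}

A function $g:\rn\to\mathbb R$ belongs to $\Cloc$ if there is $c_g\geq0$ with
\[
|g(x)-g(y)|\le\frac{c_g}{\log(e+1/|x-y|)},\qquad x\ne y.
\]
We write $p\in\Ploc$ if $p\in\PP$ and $1/p\in\Cloc$. Taking logarithms in $2^j\le(e+1/|x-y|)(1+2^j|x-y|)$ and multiplying by $|g(x)-g(y)|$ gives the standard estimate (cf.\ \cite{DHR09,KV12})
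\begin{equation}\label{eq:log}
2^{j|g(x)-g(y)|}\le e^{c_g}\,(1+2^j|x-y|)^{c_g}.
\end{equation}

Fix $\varphi_0\in\mathcal S(\rn)$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$, and let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$. Let $\chi_{j,m}$ be the characteristic function of the cube $Q_{j,m}=2^{-j}(m+[-\frac12,\frac12)^n)$, $m\in\zn$. The \emph{blocks} $u=(u_j)$ of a complex sequence $\lambda=(\lambda_{j,m})$ and of a distribution $f\in\mathcal S'(\rn)$ are, respectively,
\begin{equation}\label{eq:blocks}
u_j=\sum_{m\in\zn}|\lambda_{j,m}|\chi_{j,m}\qquad\text{and}\qquad u_j=|(\varphi_j\widehat f\,)^\vee|.
\end{equation}

\begin{definition}\label{def:spaces}
Let $p\in\Ploc$, $q\in\PP$ and $s\in\Cloc$.
\begin{itemize}
\item[(i)] For $p^+<\infty$, the spaces $f^{\s}_{\p,\q}(\rn)$ of sequences and $F^{\s}_{\p,\q}(\rn)$ of distributions are given by the quasi-norm $\|(2^{j\s}u_j)_j\mid L_{\p}(\ell_{\q})\|$.
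\item[(ii)] For $q^+<\infty$, the spaces $b^{\s}_{\p,\q}(\rn)$ of sequences and $B^{\s}_{\p,\q}(\rn)$ of distributions are given by the quasi-norm $\|(2^{j\s}u_j)_j\mid\ell_{\q}(L_{\p})\|$.
\end{itemize}
\end{definition}

\begin{remark}
In \cite{GKV}, both $1/p$ and $1/q$ are required to be log-H\"older continuous locally and at infinity, and $q^+<\infty$ is required for the $F$-spaces. These conditions make the spaces independent of $\varphi_0$. We keep $\varphi_0$ fixed and do not need them, so our statements contain those of \cite{GKV}.

On the set $\{p=\infty\}$, the modular $\varrho'_{\p}$ of \cite{GKV} uses the essential supremum of $|g|$ in place of the integral. With $c=2^{\max(1,1/p^-)}$ we have
\[
\varrho'_{\p}(g)\le1\ \Longrightarrow\ \varrho_{\p}(g)\le1\ \Longrightarrow\ \varrho'_{\p}(g/c)\le1,
\]
so the resulting Besov quasi-norms differ at most by the factor $c$.
\end{remark}

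\section{Two lemmas on dyadic blocks}\label{sec:lemmas}

From now on $u$ denotes the blocks of either kind in \eqref{eq:blocks}. Let $s\in\Cloc$ and $p\in\Ploc$ with $p^+<\infty$; these will be the parameters of the $F$-space. Put
\begin{equation}\label{eq:G}
G_j(x)=\bigl(2^{js(x)}u_j(x)\bigr)^{p(x)}.
\end{equation}
The first lemma is a substitution in the Besov modular.

\begin{lemma}\label{lem:modular}
If $\tilde p\in\PP$ and $\tilde s-n/\tilde p=s-n/p$, then
\[
\varrho_{\ell_{\p}(L_{\tilde p(\cdot)})}\bigl((2^{j\tilde s(\cdot)}u_j)_j\bigr)=\sum_j2^{-jn}\tau_j,
\]
where
\begin{equation}\label{eq:tau}
\tau_j=\inf\Bigl\{t>0:\int(G_j/t)^{\tilde p/p}\,dx\le2^{-jn}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $\mu=2^{-jn}t$ we have $\mu^{-1/p}\,2^{j\tilde s}u_j=2^{jn/\tilde p}(G_j/t)^{1/p}$. The $\tilde p$-th power of this function is $2^{jn}(G_j/t)^{\tilde p/p}$, also at points where $\tilde p=\infty$.
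\end{proof}

The second lemma says that a block which exceeds a threshold only on a small set cannot exceed it by much. It is the only place where the regularity of the exponents and the form of the blocks matter. For distributions we follow the usual proof of Nikol'skij's inequality, as given for example in \cite{JS07}. A reader interested only in sequence spaces can skip that part.

\begin{lemma}\label{lem:level}
There are constants $0<\kappa<1\le K$, depending only on $n$, $s$ and $p$, such that for all $j\in\nat_0$ and $1\le t\le12\cdot2^{jn}$,
\[
|\{G_j>t\}|\le\kappa2^{-jn}\quad\Longrightarrow\quad G_j\le Kt\ \text{ on }\rn.
\]
\end{lemma}

\begin{proof}
Let $v=2^{js}t^{-1/p}$, so that $G_j/t=(vu_j)^p$. Since $1\le t\le12\cdot2^{jn}$, estimate \eqref{eq:log} for $s$ and for $n/p$ yields
\begin{equation}\label{eq:v}
v(x)\le c\,(1+2^j|x-y|)^\alpha\,v(y),
\end{equation}
with $c$ and $\alpha$ independent of $j$ and $t$. By assumption, $vu_j\le1$ outside a set $E$ with $|E|\le\kappa2^{-jn}$. As $p^+<\infty$, it suffices to bound $vu_j$ by a constant.

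\emph{Sequences.} Any $\kappa<1$ will do. Each cube $Q_{j,m}$ contains a point outside $E$, and $u_j$ is constant on the cube. So \eqref{eq:v} gives $vu_j\le c(1+\sqrt n)^\alpha$.

\emph{Distributions.} Fix $\psi,\omega\in\mathcal S(\rn)$ such that $\widehat\psi=1$ for $|\xi|\le4$, $\widehat\omega=0$ for $|\xi|\ge1$, and $|\omega|\le\omega(0)=1$. For $0<\eta<1$, the function $g=\omega(\eta\,\cdot)(\varphi_j\widehat f\,)^\vee$ lies in $\mathcal S(\rn)$ and has spectrum in $\{|\xi|\le2^{j+2}\}$. Hence $g=2^{jn}\psi(2^j\cdot)*g$. The function $U=v|g|$ is at most $1$ outside $E$, and it is bounded because $v$ grows at most polynomially. With $\Psi(z)=c(1+|z|)^\alpha|\psi(z)|$, \eqref{eq:v} gives
\[
U(x)\le\int2^{jn}\Psi(2^j(x-y))\,U(y)\,dy\le\|\Psi\mid L_1\|+\kappa\,\|\Psi\mid L_\infty\|\sup U.
\]
Choose $\kappa$ with $\kappa\|\Psi\mid L_\infty\|\le\frac12$. Then $U\le2\|\Psi\mid L_1\|$, and letting $\eta\to0$ gives the same bound for $vu_j$.
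\end{proof}

\section{Franke--Jawerth embeddings with variable exponents}\label{sec:main}

Throughout this section $p_0,p_1\in\Ploc$, $q\in\PP$ and $s_0,s_1\in\Cloc$ satisfy
\begin{equation}\label{eq:hyp}
s_0-\frac n{p_0}=s_1-\frac n{p_1}\quad\text{on }\rn,\qquad\delta:=\inf(s_0-s_1)>0.
\end{equation}
Then $p_0/p_1=1-p_0(s_0-s_1)/n\le1-\delta p_0^-/n$, so we can fix a number $1<r<\infty$ with
\begin{equation}\label{eq:r}
p_1(x)/p_0(x)\ge r,\qquad x\in\rn.
\end{equation}

\subsection{Jawerth embedding}

\begin{theorem}\label{thm:J}
If \eqref{eq:hyp} holds and $p_0^+<\infty$, then
\[
f^{s_0(\cdot)}_{p_0(\cdot),\q}(\rn)\hookrightarrow b^{s_1(\cdot)}_{p_1(\cdot),p_0(\cdot)}(\rn)
\quad\text{and}\quad
F^{s_0(\cdot)}_{p_0(\cdot),\q}(\rn)\hookrightarrow B^{s_1(\cdot)}_{p_1(\cdot),p_0(\cdot)}(\rn).
\]
\end{theorem}

\begin{proof}
Use Section \ref{sec:lemmas} with $(s,p)=(s_0,p_0)$ and $(\tilde s,\tilde p)=(s_1,p_1)$. Put
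\[
H=\sup_jG_j,\qquad D(t)=\int\min(1,H/t)^r\,dx\quad(t>0).
\]
The integral of $H$ is at most the modular of $u$ in the source space. On a small ball of that space we therefore have $\int H\,dx\le\kappa(r-1)/r$. Since $D$ is non-increasing, Tonelli's theorem gives
\[
\sum_{k=1}^\infty D(k)\le\int_0^\infty D(t)\,dt=\frac r{r-1}\int H\,dx\le\kappa.
\]
Let $t_j$ be the least positive integer with $D(t_j)\le\kappa2^{-jn}$. Then $t_j-1$ is the number of integers $k\ge1$ with $D(k)>\kappa2^{-jn}$, so
\[
\sum_j2^{-jn}t_j\le2+\sum_{k=1}^\infty\ \sum_{j:\,2^{-jn}<D(k)/\kappa}2^{-jn}\le2+\frac2\kappa\sum_{k=1}^\infty D(k)\le4.
\]
In particular $1\le t_j\le4\cdot2^{jn}$. Moreover $|\{G_j>t_j\}|\le D(t_j)\le\kappa2^{-jn}$, and Lemma \ref{lem:level} gives $G_j\le Kt_j$. Together with $G_j\le H$ this shows $G_j/(Kt_j)\le\min(1,H/t_j)$. By \eqref{eq:r},
\[
\int\Bigl(\frac{G_j}{Kt_j}\Bigr)^{p_1/p_0}dx\le D(t_j)\le2^{-jn};
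\]
where $p_1=\infty$ the integrand is $0$. Thus $\tau_j\le Kt_j$ in Lemma \ref{lem:modular}, and the modular of $u$ in the target space is at most $4K$.
\end{proof}

\subsection{Franke embedding}

\begin{theorem}\label{thm:F}
If \eqref{eq:hyp} holds and $p_1^+<\infty$, then
\[
b^{s_0(\cdot)}_{p_0(\cdot),p_1(\cdot)}(\rn)\hookrightarrow f^{s_1(\cdot)}_{p_1(\cdot),\q}(\rn)
\quad\text{and}\quad
B^{s_0(\cdot)}_{p_0(\cdot),p_1(\cdot)}(\rn)\hookrightarrow F^{s_1(\cdot)}_{p_1(\cdot),\q}(\rn).
\]
\end{theorem}

\begin{proof}
Use Section \ref{sec:lemmas} with $(s,p)=(s_1,p_1)$ and $(\tilde s,\tilde p)=(s_0,p_0)$. Let the quasi-norm of $u$ in the source space be less than $\varepsilon=\kappa^{1/p_0^-}$, and let $\tau_j$ be the numbers \eqref{eq:tau} belonging to $u/\varepsilon$. Then $\sum_j2^{-jn}\tau_j\le1$. Passing from $u/\varepsilon$ to $u$ multiplies the integrand in \eqref{eq:tau} by $\varepsilon^{p_0}\le\kappa$, so
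\begin{equation}\label{eq:small}
\int(G_j/t)^{p_0/p_1}\,dx\le\kappa2^{-jn}\qquad\text{for all }t>\tau_j.
\end{equation}
Put $t_j=\sum_{k=0}^j(3/2)^{j-k}(1+\tau_k)$. Then $t_j\ge1+\tau_j$, $t_{j+1}\ge\frac32t_j$ and
\[
\sum_j2^{-jn}t_j\le\sum_{k=0}^\infty2^{-kn}(1+\tau_k)\sum_{i=0}^\infty(3/4)^i\le12.
\]
In particular $1\le t_j\le12\cdot2^{jn}$. By \eqref{eq:small} we have $|\{G_j>t_j\}|\le\kappa2^{-jn}$, and Lemma \ref{lem:level} gives $a_j:=G_j/(Kt_j)\le1$. Hence $a_j^{1/r}\le a_j^{p_0/p_1}$ by \eqref{eq:r}, and \eqref{eq:small} shows that
\[
H:=\sum_jt_j\,a_j^{1/r}\qquad\text{satisfies}\qquad\int H\,dx\le\sum_j2^{-jn}t_j\le12.
\]

It remains to dominate the sequence $(G_j)$ by $H$. From $a_j\le1$ and $t_ja_j^{1/r}\le H$ we get $G_j\le Kt_j\min(1,H/t_j)^r$. Let $\theta=\min(1,q^-)/p_1^+$. Wherever $0<H<\infty$,
\[
\sum_jG_j^\theta\le(KH)^\theta\Bigl(\sum_{j:\,t_j\le H}(t_j/H)^\theta+\sum_{j:\,t_j>H}(H/t_j)^{(r-1)\theta}\Bigr)\le(CH)^\theta
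\]
with $C=C(K,r,\theta)$. Indeed, since $t_{j+1}\ge\frac32t_j$, the two sums are at most $\sum_{i\ge0}(2/3)^{i\theta}$ and $\sum_{i\ge0}(2/3)^{i(r-1)\theta}$. Where $H=0$, all $G_j$ vanish. As $\theta\le q/p_1$, we obtain for almost every $x$
\[
\bigl\|(2^{js_1(x)}u_j(x))_j\mid\ell_{q(x)}\bigr\|^{p_1(x)}=\bigl\|(G_j(x))_j\mid\ell_{q(x)/p_1(x)}\bigr\|\le CH(x).
\]
So the modular of $u$ in the target space is at most $12C$.
\end{proof}

\begin{remark}
Theorems \ref{thm:J} and \ref{thm:F} contain Theorems 4.1 and 4.3 and Corollaries 4.2 and 4.4 of \cite{GKV}, including the case of unbounded or infinite $p_1$ in the Jawerth embedding. For constant exponents they give Theorem \ref{thm:classical}.
\end{remark}

\section{The embeddings in 2-microlocal spaces}\label{sec:2ml}

Let $\bm w=(w_j)$ be a sequence of positive measurable functions such that, for some $c\ge1$ and $\alpha\ge0$,
\begin{equation}\label{eq:w}
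w_j(x)\le c\,(1+2^j|x-y|)^\alpha\,w_j(y),\qquad x,y\in\rn,\ j\in\nat_0.
\end{equation}
Writing $w_j$ for $2^{j\s}$ in Definition \ref{def:spaces} produces the 2-microlocal spaces $F^{\bm w}_{\p,\q}(\rn)$ and $B^{\bm w}_{\p,\q}(\rn)$, see \cite{Kem09,KV12}, and their sequence spaces. The usual definition also asks that $w_{j+1}/w_j$ be bounded above and below, which we do not use. The next theorem contains the 2-microlocal result of \cite[Section 5]{GKV}.

\begin{theorem}
Let $p_0,p_1\in\Ploc$ with $p_0^+<\infty$ and $\inf(p_1-p_0)>0$, and let $q\in\PP$. Suppose that $\bm w^0$ and $\bm w^1$ satisfy \eqref{eq:w} and
\begin{equation}\label{eq:wrel}
2^{-jn/p_0(x)}\,w^0_j(x)=2^{-jn/p_1(x)}\,w^1_j(x),\qquad x\in\rn,\ j\in\nat_0.
\end{equation}
Then
\begin{itemize}
\item[\upshape(i)] $F^{\bm w^0}_{p_0(\cdot),\q}(\rn)\hookrightarrow B^{\bm w^1}_{p_1(\cdot),p_0(\cdot)}(\rn)$;
\item[\upshape(ii)] $B^{\bm w^0}_{p_0(\cdot),p_1(\cdot)}(\rn)\hookrightarrow F^{\bm w^1}_{p_1(\cdot),\q}(\rn)$, provided that $p_1^+<\infty$.
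\end{itemize}
The same holds for the sequence spaces.
\end{theorem}

\begin{proof}
Since $p_0^+<\infty$ and $\inf(p_1-p_0)>0$, \eqref{eq:r} holds for some $r>1$. Replace \eqref{eq:G} by $G_j=(w_ju_j)^p$, where $\bm w$ and $p$ belong to the $F$-space. Apart from \eqref{eq:r}, the smoothness functions were used twice. The identity in the proof of Lemma \ref{lem:modular} now follows from \eqref{eq:wrel}. Estimate \eqref{eq:v} for $v=w_jt^{-1/p}$ follows from \eqref{eq:w} and from \eqref{eq:log} for $n/p$. The proofs of Theorems \ref{thm:J} and \ref{thm:F} therefore apply unchanged.
\end{proof}

\section{Open problems}\label{sec:open}

We end with two questions about the reach of the method.
\begin{enumerate}
\item Embeddings of this type for Morrey-type spaces with variable exponents are asked for in \cite{GKV}. Can they be obtained by choosing thresholds separately on each cube in the Morrey supremum?
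\item The proof of Theorem \ref{thm:F} uses that the levels are linearly ordered, so that the thresholds can grow geometrically. Is there a substitute for the spaces of dominating mixed smoothness of \cite{HV09}, where the level is a multi-index?
\end{enumerate}

\end{document}
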